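\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Planar domains with convex holes]{A short proof of Sobolev regularity for optimal transport maps of planar domains with convex holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp $C^{1,1/2}$ and $W^{2,p}$ estimates of Mooney and Rakshit for optimal transport from a convex planar domain with convex holes to a convex domain. The proof needs neither smoothness nor uniform convexity of the holes.
\end{abstract}
\maketitle

\section{Introduction}

The boundary behavior of optimal transport maps is well understood when both domains are convex. Less is known for non-convex sources, which arise for example in the semigeostrophic equations. Mooney and Rakshit \cite{MR} found the sharp regularity in the plane when the source is a convex domain with $C^{1,1}$, uniformly convex holes. The purpose of this note is to give a simpler proof of their theorem.

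Let $\Omega_1,\Omega_2\subset\mathbb R^2$ be bounded domains of area one, with $\Omega_2$ convex. Let $u$ be the convex potential of the optimal transport from $\Omega_1$ to $\Omega_2$, extended to $\mathbb R^2$ as the supremum of its supporting planes at points of $\Omega_1$. By Caffarelli's theorem \cite{C2}, $u$ is smooth in $\Omega_1$, its subgradients lie in $\overline{\Omega_2}$, and
\begin{equation}\label{MA}
\det D^2u=\chi_{\Omega_1}\quad\text{in }\mathbb R^2
\end{equation}
in the Alexandrov sense. We normalize so that $0\in\Omega_2$ and $u$ vanishes somewhere in $\Omega_1$. Suppose that $\Omega_1$ is obtained from a convex domain $\Omega_0$ by removing finitely many compact convex sets, the \emph{holes}, which lie at distance at least $\delta>0$ from each other and from $\partial\Omega_0$.

\begin{thm}\label{Main}
Assume that each hole contains a disc of radius $\delta$. Then $u\in C^{1,1/2}(\overline{\Omega_1})$, and $u\in W^{2,p}(\Omega_1)$ for every $p<2$. The norms are bounded in terms of $\delta$, the diameters of $\Omega_1$ and $\Omega_2$, and, for the second one, $p$.
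\end{thm}

A convex $C^{1,1}$ hole with boundary curvature at most $1/\delta$ contains a disc of radius $\delta$, by Blaschke's rolling theorem. Thus Theorem \ref{Main} contains \cite[Theorem 1.1]{MR}, including the dependence of the constants. Neither exponent can be improved. As observed in \cite{MR}, the map from an annulus of inner radius $a$ to a disc has $|\nabla u|=(|x|^2-a^2)^{1/2}$.

For convex sources, second derivative estimates up to the boundary were proved in \cite{C3,CLW} under smoothness assumptions on the domains. Those assumptions were removed by Savin and Yu \cite{SY} in the plane and by Collins and Tong \cite{CT} in all dimensions; see also \cite{CLiW}. For densities that are merely bounded above and below, Andriyanova and Chen \cite{AC} proved a $C^{1,\alpha}$ estimate for sources with convex holes, and Hu and Li \cite{HL} proved a $W^{2,1+\epsilon}$ estimate for non-convex polygons. The proof in \cite{MR} sorts the centered sections at a hole into three types, controls them by blow-up arguments, Pogorelov estimates and the geometry of the hole, and iterates over scales. Near $\partial\Omega_0$ it appeals to the arguments of \cite{SY}.

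Our proof uses no centered sections, no blow-ups and no boundary regularity theory, and it covers the holes and $\partial\Omega_0$ together. Near a boundary point, choose coordinates in which $\Omega_1=\{x_1>b(x_2)\}$. The right side of \eqref{MA} is then nondecreasing in $x_1$. This sign is enough to apply the maximum principle and obtain
\[
(u_1-\ell_1)_+^3\le C(u-\ell)\quad\text{for all affine }\ell\le u,
\]
which gives the $C^{1,1/2}$ estimate. Next, $1/u_{11}$ is a positive harmonic function of the variables $(u_1,x_2)$. By the H\"older estimate and the Harnack inequality, it is bounded below by a multiple of the distance to the boundary in these variables. It remains to bound the area of a neighborhood of that boundary, which is the graph of $t\mapsto u_1(b(t),t)$. We do this by showing that this function is quasiconvex up to a small error, because $\det D^2u=0$ outside $\Omega_1$.

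Several ingredients are borrowed. The maximum principle computation follows the method of Bernstein and Pogorelov, and the linearized equation is also applied to a first derivative of $u$ in \cite{SY}. The variables $(u_1,x_2)$ are those of the partial Legendre transform, which is used for interior estimates in \cite{L}, at a flat boundary in \cite[Proposition 2.3]{MR}, and to construct transport maps in \cite{RS}. The argument with contact sets in Lemma \ref{Trace} is standard; compare \cite{C1}.

Section \ref{Preliminaries} collects classical facts and three elementary lemmas. Section \ref{KeyLemmas} contains the maximum principle and its consequences, and Section \ref{ProofMain} completes the proof of Theorem \ref{Main}. Section \ref{Future} lists some questions. The elementary lemmas are proved in Section \ref{Appendix}.

\section{Preliminaries}\label{Preliminaries}

After decreasing $\delta$, we may assume that $\delta\le1$, that both diameters are at most $1/\delta$, and that $\Omega_0$ contains a disc of radius $\delta$. Constants depending only on $\delta$ are called universal, and $c,C$ denote positive universal constants. Subscripts $1,2$ denote coordinates of points and partial derivatives of functions. We set $L=2/\delta$. Since $|\nabla u|\le 1/\delta$, the function $u-\ell$ is $L$-Lipschitz whenever $\ell\le u$ is affine.

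We quote two classical results. The first is Heinz's interior estimate \cite{H} (see \cite{L} for a short proof). The second combines solvability and stability of the Dirichlet problem with interior regularity in two dimensions; see \cite[Chapters 2 and 3]{F}.

\begin{prop}\label{Classical}
\textup{(i)} If $w$ is smooth and convex in $B_\sigma\subset\mathbb R^2$, with $\det D^2w=1$ and $|\nabla w|\le L$, then $|D^2w(0)|\le C(\sigma,L)$.

\textup{(ii)} Let $w$ be convex on $\mathbb R^2$ with $\det D^2w=f\in L^\infty$, and let $B$ be a disc. Let $f^k\in C^\infty(\overline B)$ be positive and uniformly bounded, with $f^k\to f$ in $L^1(B)$. Then there are convex functions $w^k\in C^\infty(B)$ with $\det D^2w^k=f^k$ that converge to $w$ locally uniformly in $B$.
\end{prop}

By (i) and \eqref{MA},
\begin{equation}\label{Interior}
c(\sigma)I\le D^2u(x)\le C(\sigma)I\quad\text{if }x\in\Omega_1,\ \operatorname{dist}(x,\partial\Omega_1)\ge\sigma.
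\end{equation}

Set $r=\delta/4$. A \emph{chart} is a system of orthonormal coordinates, with origin on $\partial\Omega_1$, in which
\[
\Omega_1\cap B_r=\{x_1>b(x_2)\}\cap B_r,\qquad b(0)=0,\quad |b'|\le C.
\]
We require $b:[-r,r]\to\mathbb R$ to be convex if the origin is on $\partial\Omega_0$, and concave if it is on a hole. In a chart, $\partial_1\chi_{\Omega_1}\ge0$ in $B_r$ as a distribution.

\begin{lem}\label{Charts}
Each point of $\partial\Omega_1$ is the origin of two charts whose $x_1$-axes make an angle between $c$ and $\pi/2$.
\end{lem}

The next lemma is a form of Alexandrov's strict convexity theorem \cite{A}. A qualitative version appears in \cite[Lemma 6.1]{MR}.

\begin{lem}\label{Strict}
Let $G\subset\Omega_1$ be an open convex set containing a disc of radius $\sigma$, and let $\ell\le u$ be affine. If $x,y\in\overline G$ and $|x-y|\ge\sigma$, then
\[
\max\{(u-\ell)(x),\,(u-\ell)(y)\}\ge c(\sigma)>0.
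\]
\end{lem}

The last lemma concerns functions of one variable that are almost quasiconvex.

\begin{lem}\label{OneD}
Let $J$ be a closed interval of length at most $1$. Let $\gamma$ be continuous and $A$ nondecreasing on $J$, with $|\gamma|,|A|\le K$. Suppose that
\begin{equation}\label{Quasi}
\gamma(t)\le\max\{\gamma(t_1),\gamma(t_2)\}+A(t_2)-A(t_1)\quad\text{for }t_1\le t\le t_2\text{ in }J.
\end{equation}
Set $\overline\gamma_\lambda(t)=\sup\{\gamma(s):s\in J,\ |s-t|\le\lambda\}$. Then
\[
\int_J(\overline\gamma_\lambda-\gamma)\,dt\le CK\lambda|\log\lambda|\quad\text{for }0<\lambda\le1/2.
\]
\end{lem}

\section{Key Lemmas}\label{KeyLemmas}

We begin with the maximum principle. The exponent $3$ is dictated by the annulus, where $|\nabla u|^3$ is comparable to $u-\min u$ near the hole.

\begin{lem}\label{MaxPrinciple}
Let $w\ge0$ be convex and $L$-Lipschitz on $\mathbb R^2$, with $\det D^2w=f\in L^\infty$. Let $D$ be a bounded open set, and assume that $f_1\ge0$ as a distribution in a neighborhood of $\overline D$. Let $\eta$ be an affine function with $\eta_1\ge0$ and $\eta>0$ in $D$. If $L^3\eta\le w$ on $\partial D$, then
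\[
\eta\,(w_1)_+^3\le w
\]
at each point of $D$ where $w$ is differentiable.
\end{lem}

\begin{proof}
Fix $m>3$. First let $w$ be any convex function that is smooth near $\overline D$, with $f=\det D^2w>0$ and $f_1\ge0$ in $D$. Suppose that
\[
\Phi=\eta\,(w_1)_+^m-w
\]
has a local maximum at a point of $D$ where $w_1>0$. At this point, the equation $\Phi_1=0$ reads
\begin{equation}\label{FirstOrder}
m\eta\,w_1^{m-2}w_{11}=1-\eta_1w_1^{m-1}.
\end{equation}
Let $(W^{ij})$ be the cofactor matrix of $D^2w$, and let $\mathcal L=W^{ij}\partial_{ij}$. We have $W^{ij}w_{jk}=f\delta_{ik}$, $\mathcal Lw=2f$ and $\mathcal Lw_1=f_1$. Using these identities and then \eqref{FirstOrder}, we get
\begin{align*}
\mathcal L\Phi&=m\eta\,w_1^{m-1}f_1+f\left[m(m-1)\eta\,w_1^{m-2}w_{11}+2m\,\eta_1w_1^{m-1}-2\right]\\
&=m\eta\,w_1^{m-1}f_1+f\left[m-3+(m+1)\eta_1w_1^{m-1}\right]>0.
\end{align*}
This is impossible at a maximum. Since $\Phi=-w$ wherever $w_1\le0$, it follows that
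\begin{equation}\label{SmoothMax}
\max_{\overline D}\Phi\le\max\Big\{\max_{\partial D}\Phi,\ \max_{\overline D}(-w)\Big\}.
\end{equation}

Now let $w$ be as in the statement. Let $f^k$ be $1/k$ plus the mollification of $f$ at scale $1/k$, so that $f^k_1\ge0$ in $D$ for large $k$. Take $w^k$ from Proposition \ref{Classical}(ii), on a disc containing $\overline D$. By convexity, $\limsup_k\max_{\overline D}|\nabla w^k|\le L$, and $\nabla w^k\to\nabla w$ at the points of $D$ where $w$ is differentiable. Applying \eqref{SmoothMax} to $w^k$ and passing to the limit, we find at these points
\[
\eta\,(w_1)_+^m-w\le\max\Big\{\max_{\partial D}(L^m\eta-w),\ 0\Big\}.
\]
Let $m\downarrow3$ to conclude.
\end{proof}

To apply this to $u$, we need a set $D$ that meets $\partial\Omega_1$ only inside one chart. At $\partial\Omega_0$ a low sublevel set will do. At a hole such a set may reach the far side of the hole, and we use $\eta$ to cut it off.

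\begin{lem}\label{Gradient}
There is a universal $r_1\in(0,r/4)$ such that, in every chart and for every affine $\ell\le u$,
\begin{equation}\label{Cubic}
(u_1-\ell_1)_+^3\le C(u-\ell)\quad\text{in }\Omega_1\cap B_{r_1}.
\end{equation}
Moreover,
\begin{equation}\label{Holder}
|\nabla u(x)-\nabla u(y)|\le C|x-y|^{1/2}\quad\text{for all }x,y\in\Omega_1.
\end{equation}
\end{lem}

\begin{proof}
Let $\ell^0$ be the tangent plane to $u$ at some point of $\Omega_1$. Since $D^2u>0$ there, $u-\ell^0$ tends to infinity at infinity. It suffices to prove \eqref{Cubic} for $(1-\epsilon)\ell+\epsilon\ell^0$ and let $\epsilon\to0$, so we may assume that $w=u-\ell$ has bounded sublevel sets.

We will choose a small universal $h\in(0,r/4)$, and then $r_1$. Fix $x\in\Omega_1\cap B_{r_1}$. If $w(x)\ge h$, then \eqref{Cubic} holds at $x$ because $|\nabla w|\le L$. So assume that $w(x)<h$.

\emph{Case 1: the origin is on $\partial\Omega_0$.} Take
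\[
D=\{w<h\},\qquad\eta=h/L^3.
\]
The convex set $G=\Omega_0\cap B_r$ lies in $\Omega_1$ and contains a disc of universal radius. We claim that $\overline D\cap\overline{\Omega_0}\subset B_r$. If not, this convex set contains both $x$ and a point $y\in\partial B_r$. Then $x,y\in\overline G$, $|x-y|\ge r/2$, and $w\le h$ at both points. For small $h$ this contradicts Lemma \ref{Strict}. Hence $\overline D$ is covered by the open sets $B_r$ and $\mathbb R^2\setminus\overline{\Omega_0}$, and $\partial_1\chi_{\Omega_1}\ge0$ in each of them. On $\partial D$ we have $w=L^3\eta$.

\emph{Case 2: the origin is on a hole.} By concavity, $b(t)\le\beta t$ for some $|\beta|\le C$. Thus the half-disc $G=\{y_1>\beta y_2\}\cap B_r$ lies in $\Omega_1$. Take
\[
\xi(y)=y_1-\beta y_2+h,\qquad D=\{w<h\}\cap\{\xi>0\},\qquad\eta=ch\,\xi,
\]
with $c$ so small that $L^3\eta\le h$ in $B_r$. Choose $r_1$ so that $\xi\ge h/2$ in $B_{r_1}$; in particular $x\in D$. We claim that $\overline D\subset B_{r/2}$. If not, by convexity there is a point $y\in\overline D\cap\partial B_{r/2}$. The points $x+he_1$ and $y+he_1$ lie in $\overline G$, their distance is at least $r/4$, and $w\le(1+L)h$ at both. For small $h$ this again contradicts Lemma \ref{Strict}. Hence $\partial_1\chi_{\Omega_1}\ge0$ near $\overline D$. At each point of $\partial D$, either $w=h$ or $\eta=0$, so $L^3\eta\le w$ there.

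In both cases Lemma \ref{MaxPrinciple} applies and $\eta(x)\ge c$. This proves \eqref{Cubic}.

Now let $x,y\in\Omega_1\cap B_{r_1}$, and let $\ell$ be the tangent plane at $y$. By convexity, $(u-\ell)(x)\le(\nabla u(x)-\nabla u(y))\cdot(x-y)$. Applying \eqref{Cubic}, and then exchanging $x$ and $y$, we get
\[
|u_1(x)-u_1(y)|^3\le C\,|\nabla u(x)-\nabla u(y)|\,|x-y|.
\]
Using both charts from Lemma \ref{Charts}, we may replace the left side by $|\nabla u(x)-\nabla u(y)|^3$. This gives \eqref{Holder} for pairs within $r_1$ of a common boundary point. For any other pair, either $|x-y|\ge r_1/4$, or the segment $[x,y]$ lies in $\Omega_1$ at distance at least $r_1/4$ from the boundary. We use the bound on $|\nabla u|$ in the first case and \eqref{Interior} in the second.
\end{proof}

From now on $\nabla u$ denotes the continuous extension of the gradient to $\overline{\Omega_1}$. Its values are subgradients of $u$, and \eqref{Cubic} and \eqref{Holder} hold up to $\partial\Omega_1$. Fix a universal $\rho>0$ such that, in every chart,
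\[
\{|x_2|\le2\rho,\ |x_1-b(x_2)|\le2\rho\}\subset B_{r_1}.
\]
Our last lemma describes $u_1$ along the boundary.

\begin{lem}\label{Trace}
In every chart, the function $\gamma(t)=u_1(b(t),t)$ satisfies \eqref{Quasi} on $J=[-2\rho,2\rho]$, for some nondecreasing $A$ with $|A|\le C$.
\end{lem}

\begin{proof}
Let $b'$ denote the right derivative of $b$, which is monotone. Fix $t_1<t<t_2$ in $J$ and set
\[
\kappa=t_2-t_1+|b'(t_2)-b'(t_1)|.
\]
We will show that $\gamma(t)\le\max\{\gamma(t_1),\gamma(t_2)\}+C\kappa$. This proves the lemma with $A(s)=C(s\pm b'(s))$, where the sign makes $\pm b'$ nondecreasing. Since $\gamma$ is bounded, we may assume that $\kappa$ is universally small.

The affine function $\tau(s)=b(t)+b'(t)(s-t)$ satisfies $|b-\tau|<\kappa^2$ on $[t_1,t_2]$. Hence the parallelogram
\[
R=\{y:\ t_1\le y_2\le t_2,\ -\rho\le y_1-\tau(y_2)\le-\kappa^2\}
\]
lies in $B_{r_1}\cap\{y_1<b(y_2)\}$, where $\det D^2u=0$. Put $x=(b(t),t)$. The point $z=x-2\kappa^2e_1$ is interior to $R$. Let $\ell$ be a supporting plane to $u$ at $z$. By convexity,
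\[
(u-\ell)(x)\le(\nabla u(x)-\nabla\ell)\cdot(x-z)=2\kappa^2(\gamma(t)-\ell_1).
\]
Together with \eqref{Cubic}, this gives
\begin{equation}\label{TraceStep}
\gamma(t)\le\ell_1+C\kappa.
\end{equation}

We claim that $u=\ell$ somewhere on the top, bottom or left side of $R$. Otherwise, for small $\epsilon>0$, the convex function
\[
y\mapsto(u-\ell)(y)+\epsilon\,(y_1-\tau(y_2)+2\kappa^2)
\]
would be positive on $\partial R$ and zero at $z$. Its subgradients at interior points of $R$ would then cover a neighborhood of $0$, contradicting $\det D^2u=0$ in $R$.

Let $y$ be such a contact point, and put $x^i=(b(t_i),t_i)$ for $i=1,2$. Since $\nabla\ell$ is a subgradient of $u$ at $y$,
\[
(\nabla u(x^i)-\nabla\ell)\cdot(x^i-y)\ge0.
\]
If $y$ is on the top or bottom side, then one of the vectors $x^i-y$ is a positive multiple of $e_1$, and so $\ell_1\le\gamma(t_i)$. If $y$ is on the left side, then the first coordinate of $x^1-y$ is at least $\rho-C\kappa\ge\rho/2$, and the second is at most $\kappa$ in absolute value. Hence $\ell_1\le\gamma(t_1)+C\kappa$. In either case, \eqref{TraceStep} finishes the proof.
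\end{proof}

\section{Proof of Theorem \ref{Main}}\label{ProofMain}

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
The $C^{1,1/2}$ estimate is \eqref{Holder}. The $W^{2,p}$ estimate for $p<2$ follows by integrating the bound
\begin{equation}\label{Weak}
\big|\{x\in\Omega_1:|D^2u(x)|>M\}\big|\le CM^{-2}\log M\quad\text{for }M\ge2,
\end{equation}
which we now prove.

Fix a chart, and let $Q_s=\{|x_2|<s,\ 0<x_1-b(x_2)<s\}$. The map $T(x)=(u_1(x),x_2)$ has Jacobian $u_{11}>0$, and it is a diffeomorphism from $Q_{2\rho}$ onto
\[
\Sigma=\{(q,t):|t|<2\rho,\ \gamma(t)<q<\Gamma(t)\}.
\]
Here $\gamma$ is as in Lemma \ref{Trace}, and $\Gamma(t)=u_1(b(t)+2\rho,t)$. Write $T^{-1}(q,t)=(X(q,t),t)$ and $Y=u_2\circ T^{-1}$. The chain rule and $\det D^2u=1$ give the Cauchy--Riemann equations
\[
X_q=\frac1{u_{11}}=Y_t,\qquad X_t=-\frac{u_{12}}{u_{11}}=-Y_q.
\]
In particular, $X_q=1/u_{11}$ is positive and harmonic in $\Sigma$.

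Let $x\in Q_\rho$ and $(q,t)=T(x)$. By \eqref{Interior}, $u_{11}\ge c$ on the segment from $(b(t)+\rho,t)$ to $(b(t)+2\rho,t)$, so $\Gamma(t)\ge q+c$. By \eqref{Holder}, there is then a universal $\lambda_0\in(0,\rho)$ such that $\Gamma>q+\lambda_0$ on $[t-\lambda_0,t+\lambda_0]$. Let $0<\lambda\le\lambda_0$, and suppose that
\begin{equation}\label{Far}
q>\overline\gamma_\lambda(t)+\lambda.
\end{equation}
Then $\Sigma$ contains the disc of radius $\lambda$ about $(q,t)$. By the Harnack inequality, $X_q\le3/u_{11}(x)$ on the concentric disc of radius $\lambda/2$. So the point $x'=T^{-1}(q+\lambda/2,t)$ satisfies $|x'-x|\le2\lambda/u_{11}(x)$, and \eqref{Holder} gives
\[
\frac\lambda2=u_1(x')-u_1(x)\le C\left(\frac{\lambda}{u_{11}(x)}\right)^{1/2}.
\]
Thus \eqref{Far} implies $u_{11}(x)\le C_1/\lambda$, with $C_1$ universal.

It follows that $T$ maps $E=Q_\rho\cap\{u_{11}>C_1/\lambda\}$ into
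\[
\{(q,t):|t|<\rho,\ \gamma(t)<q\le\overline\gamma_\lambda(t)+\lambda\}.
\]
By Lemmas \ref{Trace} and \ref{OneD}, this set has area at most $C\lambda|\log\lambda|$. Therefore
\[
\frac{C_1}{\lambda}\,|E|\le\int_Eu_{11}\,dx=|T(E)|\le C\lambda|\log\lambda|.
\]
Taking $\lambda=C_1/M$, we obtain $|Q_\rho\cap\{u_{11}>M\}|\le CM^{-2}\log M$ for large $M$, and hence for all $M\ge2$.

The set $Q_\rho$ contains $\Omega_1\cap B_{c_1}$ for a universal $c_1>0$. Since $D^2u\ge0$, we have $|D^2u|\le C(u_{ee}+u_{e'e'})$, where $e,e'$ are the directions of the two $x_1$-axes in Lemma \ref{Charts}. So the bound in \eqref{Weak} holds in the $c_1$-disc about any boundary point. A universal number of these discs cover the $c_1/2$-neighborhood of $\partial\Omega_1$, and in the rest of $\Omega_1$ we have \eqref{Interior}. This proves \eqref{Weak}.
\end{proof}

\section{Future Directions}\label{Future}

We end with three questions suggested by the proof.

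\begin{enumerate}
\item For $C^{1,1}$, uniformly convex holes, the proof in \cite{MR} passes through the pointwise bound $|D^2u|\le C\operatorname{dist}(\cdot,\partial\Omega_1)^{-1/2}$. Our argument gives \eqref{Weak} instead, and does not recover this intermediate bound. Does it hold for arbitrary convex holes? Can the logarithm in \eqref{Weak} be removed?

\item Every Lipschitz domain has coordinates near each boundary point in which $\partial_1\chi_{\Omega_1}\ge0$. In Lemma \ref{Gradient}, the convexity of $\Omega_0$ and of the holes served only to construct $D$ and $\eta$. Does the $C^{1,1/2}$ estimate hold for all Lipschitz sources?

\item In $\mathbb R^n$ we have $\mathcal Lw=nf$, so the computation in Lemma \ref{MaxPrinciple} requires $m>n+1$. This corresponds to $C^{1,1/n}$ regularity. What is the sharp exponent near a convex hole when $n\ge3$?
\end{enumerate}

\section{Appendix}\label{Appendix}

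Here we prove the three lemmas from Section \ref{Preliminaries}.

\begin{proof}[Proof of Lemma \ref{Charts}]
Put the origin at the given point. It lies on the boundary of a convex set $\mathcal K$, either $\Omega_0$ or a hole, which contains a disc $B_\delta(z)$. The disc $B_r$ meets no other component of $\partial\Omega_1$. Let the $x_1$-axis be any line through the origin that meets $B_{\delta/2}(z)$. These lines fill an angle of at least $c$. Orient the axis toward $B_{\delta/2}(z)$ if $\mathcal K=\Omega_0$, and away from it otherwise.

Then $\mathcal K$ contains a disc $B_{\delta/2}(se_1)$ with $|s|\ge\delta/2>r$. For $|t|<\delta/2$, let $b(t)$ be the left endpoint of the slice $\mathcal K\cap\{x_2=t\}$ if $\mathcal K=\Omega_0$, and the right endpoint otherwise. The other endpoint lies outside $B_r$. The function $b$ is convex or concave, respectively, with $b(0)=0$ and $|b|\le1/\delta$. Hence $|b'|\le C$ on $[-r,r]$.
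\end{proof}

\begin{proof}[Proof of Lemma \ref{Strict}]
We use a known integral argument; compare \cite{TW}. Let $h$ be the maximum in the statement. Choose $z\in\overline G$ at distance at least $\sigma$ from the line through $x$ and $y$, and set
\[
v(s,t)=(u-\ell)\Big(x+\frac s2(y-x)+\frac t2(z-x)\Big),\qquad0\le s,t\le1.
\]
The open square is mapped into $G$, with Jacobian at least $\sigma^2/4$. So $v$ is smooth there, and $v_{ss}v_{tt}\ge\det D^2v\ge\sigma^4/16$. Also $|\nabla v|\le C$ and $0\le v\le h+Ct$. By convexity in $s$, we have $\int_{1/4}^{3/4}v_{ss}\,ds\le8(h+Ct)$. The Cauchy--Schwarz inequality now gives
\[
\frac{\sigma^4}{64}\le\Big(\int_{1/4}^{3/4}\sqrt{v_{ss}v_{tt}}\,ds\Big)^2\le8(h+Ct)\int_{1/4}^{3/4}v_{tt}\,ds.
\]
Divide by $h+Ct$ and integrate in $t$. Since $|v_t|\le C$, we get
\[
\int_0^1\frac{dt}{h+Ct}\le C\sigma^{-4},
\]
which bounds $h$ from below.
\end{proof}

\begin{proof}[Proof of Lemma \ref{OneD}]
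We may assume that $K=1$ and, after subtracting $1$, that $-2\le\gamma\le0$. Extend $\gamma$ by zero, and $A$ by its values at the endpoints of $J$. Then \eqref{Quasi} holds on all of $\mathbb R$. Let $\overline\gamma_\lambda(t)$ and $\underline\gamma_\lambda(t)$ now denote the supremum and infimum of $\gamma$ over $[t-\lambda,t+\lambda]$; this only increases $\overline\gamma_\lambda$ on $J$. Set
\[
I(\lambda)=\int_{\mathbb R}(\gamma-\underline\gamma_\lambda)\,dt,\qquad a_\lambda(t)=A(t+\lambda)-A(t-\lambda).
\]
Note that $\int_{\mathbb R}a_\lambda\le4\lambda$, and that $I(\lambda)\le10$ for $\lambda\le2$.

Consider the two numbers $\underline\gamma_\lambda(t\pm\lambda)$. The smaller one equals $\underline\gamma_{2\lambda}(t)$. By \eqref{Quasi}, the larger one is at least $\gamma(t)-a_{2\lambda}(t)$. Hence
\[
\underline\gamma_\lambda(t-\lambda)+\underline\gamma_\lambda(t+\lambda)\ge\underline\gamma_{2\lambda}(t)+\gamma(t)-a_{2\lambda}(t).
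\]
Integrating, we get $2I(\lambda)\le I(2\lambda)+8\lambda$, that is,
\[
\frac{I(\lambda)}{\lambda}\le\frac{I(2\lambda)}{2\lambda}+4.
\]
Doubling $\lambda$ until it lies in $[1,2)$ shows that $I(\lambda)\le C\lambda|\log\lambda|$ for $\lambda\le1/2$. Finally, \eqref{Quasi} also gives
\begin{align*}
\overline\gamma_\lambda(t)&\le\max\{\gamma(t-\lambda),\gamma(t+\lambda)\}+a_\lambda(t)\\
&\le\gamma(t-\lambda)+\gamma(t+\lambda)-\underline\gamma_\lambda(t)+a_\lambda(t).
\end{align*}
Therefore $\int_{\mathbb R}(\overline\gamma_\lambda-\gamma)\le I(\lambda)+4\lambda$. The integrand is nonnegative, so the lemma follows.
\end{proof}

\end{document}
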